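\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Closures determine highly twisted braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the fractional Dehn twist coefficient of an $n$-strand braid exceeds $n-1$ in absolute value, then every $n$-strand braid with the same oriented closure is conjugate to it. The threshold is optimal for every $n \geq 4$, and it replaces the ineffective constant in a theorem of Malyutin and Netsvetaev. For $n\geq 4$, the same conclusion holds for braids of translation distance greater than $2n-2$ in the arc graph, and under either hypothesis the closure has only one $n$-bridge sphere and only one braid axis of index $n$.
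\end{abstract}
\maketitle

\section{Introduction}
Conjugate elements of the braid group $B_n$ close up to the same link, but a single link can be the closure of infinitely many conjugacy classes in $B_n$ \cite{Morton}. One expects this to happen only for braids that are simple in some sense. Two standard measures of the complexity of a braid $\beta$ are its fractional Dehn twist coefficient $\omega(\beta)$ and its translation distance $d(\beta)$ in the arc graph of the punctured disc. We show that once either of them passes an explicit linear function of $n$, the closure remembers the conjugacy class.

\begin{theorem}\label{apps1}
For $n \geq 2$, the following hold:
\begin{enumerate}
\item If $\beta, \beta' \in B_n$ have closures that are isotopic as oriented links and $|\omega(\beta)| > n-1$, then $\beta$ and $\beta'$ are conjugate.
\item If $n \geq 4$, the same is true with the hypothesis $d(\beta) > 2n-2$ in place of $|\omega(\beta)| > n-1$.
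\item If $n \geq 4$, there are non-conjugate braids $\beta,\beta' \in B_n$ with isotopic oriented closures and with $\omega(\beta) = n-1$.
\end{enumerate}
\end{theorem}

The first conclusion settles the problem of finding the constant in a theorem of Malyutin and Netsvetaev \cite{MN}. Let $\Delta^2$ be the full twist and let $\preceq$ be the Dehornoy order. They showed that there is a number $r(n)$ such that, if $\beta \succeq \Delta^{2r(n)}$ or $\beta \preceq \Delta^{-2r(n)}$, then the closure of $\beta$ comes from only one conjugacy class in $B_n$ and has braid index $n$. Their argument uses the Markov theorem without stabilization \cite{MTWS} and gives no value for $r(n)$; the value they proposed is $n$ \cite[Conjecture 7.4]{MN}. Feller and Hubbard \cite{FH} confirmed this value for the statement about braid index, using the concordance invariant $\Upsilon$. To our knowledge, no explicit constant for the statement about conjugacy was known for any $n \geq 4$. Since $\beta \succeq \Delta^{2n}$ implies $\omega(\beta) \geq n$, Conclusion (1) shows that $r(n) = n$ works for it too.

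Having an explicit constant allows $n$ to vary. Two words of length at most $\ell$ in the Artin generators have $|\omega| \leq \ell$, so they are conjugate exactly when their products with $\Delta^{2(n+\ell)}$ have isotopic closures. Thus the conjugacy problem for braids, with the number of strands as part of the input, reduces in polynomial time to the isotopy problem for oriented links.

The second conclusion covers braids about which the theorem of \cite{MN} says nothing. For instance, it applies to all sufficiently high powers of a pseudo-Anosov braid with $\omega = 0$, since their translation distances tend to infinity \cite{MM}. It is a counterpart for closed braids of the uniqueness theorems for high distance bridge spheres and plats \cite{Tomova, JM}. Those theorems do not apply here, because the bridge sphere of a closed braid has distance at most 2.

The last conclusion shows that the inequality in the first cannot be weakened. We do not know whether the constant $2n-2$ in the second is optimal.

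\section{Background and Previous Results}\label{background}
Let $D$ be a disc with $n$ marked interior points, called \defn{punctures}, and let $D^\circ$ be their complement. We regard $B_n$ as the mapping class group of $D^\circ$ relative to $\partial D$. An \defn{axis of index $n$} for an oriented link $L \subset S^3$ is an oriented unknot $A \subset S^3 - L$ whose complement is fibered by discs $D_t$, $t \in \R/\Z$, each bounded by $A$ and meeting $L$ transversely in $n$ positive points. These discs are the \defn{pages}. A flow that is transverse to the pages, preserves $L$, and rotates about $A$ identifies the pages $D_t$, $0 \leq t \leq 1$, with $D$. Its return map is a braid $\beta$ with closure $L$. Axes that are isotopic in $S^3 - L$ give conjugate braids \cite{Morton}.

Our arcs in $D^\circ$ are simple and have both endpoints on $\partial D$. An arc is \defn{essential} if there are punctures on both sides of it. The \defn{arc graph} has a vertex for each proper isotopy class of essential arcs and an edge for each pair of classes with disjoint representatives. The \defn{translation distance} $d(\beta)$ is the least distance that $\beta$ moves a vertex.

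The boundary lines of the universal cover of $D^\circ$ are cyclically ordered. Fix one of them, $C$. The others form a linearly ordered set $\mc{B}$, and we speak of larger elements as lying to the right. Let $T$ be the generator of the stabilizer of $C$ in the deck group that moves $\mc{B}$ to the right, and orient $C$ so that $T$ moves it to the right as well. Given an oriented essential arc and a lift to $C$ of its initial point, the lifted arc ends on an element of $\mc{B}$, which we call its \defn{position}. If two lifted arcs have disjoint interiors and distinct initial points, then their positions are weakly in the same order as those points. Hence, if two arcs in $D^\circ$ have disjoint interiors and are lifted from a common initial point, their positions satisfy
\begin{equation}\label{step}
T^{-1}x \leq x' \leq Tx.
\end{equation}
Lifting braids so that they fix $C$ gives an order preserving action of $B_n$ on $\mc{B}$ that commutes with $T$. With the usual conventions, $\Delta^2$ acts as $T$, positive half twists move every element weakly to the right, and $\omega(\beta)$ is the translation number of $\beta$ measured in units of $T$ \cite{Malyutin, IK}. In particular,
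\begin{equation}\label{omega}
\beta x \leq T^a x \text{ for some } x \ \Longrightarrow\ \omega(\beta) \leq a,
\end{equation}
and likewise with both inequalities reversed.

A \defn{step} is a pair $x \neq x'$ satisfying \eqref{step} and consisting of the positions of two essential arcs that can be properly isotoped to be disjoint. It is a \defn{right} step if $x' > x$ and a \defn{left} step otherwise. A \defn{track} is a sequence of steps leading from some $x$ to $\beta x$. A track with $a$ right steps and $b$ left steps shows that
\begin{equation}\label{track}
-b \leq \omega(\beta) \leq a \qquad\text{and}\qquad d(\beta) \leq a+b.
\end{equation}

An \defn{$n$-bridge sphere} for $L$ is a sphere $\Sigma$ that divides $(S^3,L)$ into two trivial $n$-string tangles. The union of two pages of an axis of index $n$ is an example. Associated to $\Sigma$ is a \defn{sweepout} $h \colon S^3 \to [-1,1]$. The sets $h^{-1}(\pm 1)$ are spines of the two tangles, and their complement is a product $\Sigma \times (-1,1)$ in which $L$ is vertical and $h$ is the second coordinate. We write $\Sigma_s = h^{-1}(s)$.

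Our main tool is the counting argument of Blair, Campisi, Johnson, Taylor, and Tomova \cite{BCJTT}. They follow the arcs in which a fixed surface meets a moving one, and use the index $b/2 - \chi$ to bound the number of times that these arcs change. Distributing the changes among the labelled endpoints of the arcs, they find an arc that never changes, and so they bound the bridge number of a high distance knot by its genus. We apply the count with a bridge sphere as the fixed surface and a page as the moving one.

Several other ideas are also borrowed. Estimating twisting from the signs of the singularities around a vertex of a braid foliation is due to Ito \cite{Ito} and to Ito and Kawamuro \cite{IK}, who also average such estimates over the vertices. To deal with a compressible surface we use Gabai's thin position \cite{Gabai} and a two-parameter argument in the style of \cite{RS, BS}. The closest earlier use of these methods is by Cengiz \cite{Cengiz}, who showed that a fibered knot with sufficiently complicated monodromy induces the unique minimal genus Heegaard splitting. Johnson \cite{Johnson} studied the rigidity of such an open book within its own Heegaard splitting, which is analogous to the second half of our argument.

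\section{Theorems and Proofs}

For $n \geq 4$, the first two conclusions of Theorem \ref{apps1} come from a stronger geometric statement.

\begin{corollary}\label{apps2}
Let $n \geq 4$ and let $A$ be an axis of index $n$ for $L$, with braid $\beta$. Suppose that $|\omega(\beta)| > n-1$ or that $d(\beta) > 2n-2$. Then every $n$-bridge sphere for $L$ is isotopic, through bridge spheres, to a union of two pages of $A$, and every axis of index $n$ for $L$ is isotopic to $A$ in $S^3 - L$.
\end{corollary}

We will deduce this from Theorem \ref{Main Theorem}, which moves the axis onto an arbitrary $n$-bridge sphere. Its proof needs some terminology.

Let $F$ be a sphere transverse to $A \cup L$. The $2k$ points of $F \cap A$ are the \defn{labels}. An \defn{event} is a tangency of $F$ with a page or a point of $F \cap L$, and a page with no event is \defn{regular}. We call $F$ \defn{generic} if its tangencies are centers and saddles away from $L$ and no page contains two events. A regular page meets $F$ in a \defn{system}, consisting of $k$ arcs that join the labels in pairs together with some circles. We view all systems in $D^\circ$, so that a generic sphere gives a cyclic list of systems, one between each two consecutive events.

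At a center, a small circle appears or disappears. At a saddle, the system changes by a band move. At a point of $L$, a curve passes over a puncture; this affects the arcs as does a band move joining that curve to a small circle about the puncture, and we treat it as one. An event is \defn{active} if it changes the isotopy class, relative to the labels, of the arcs of the system.

\begin{theorem}[Main Theorem]\label{Main Theorem}
Let $n \geq 4$, let $A$ be an axis of index $n$ for $L$ with braid $\beta$, and let $\Sigma$ be an $n$-bridge sphere for $L$. If $A$ cannot be isotoped in $S^3 - L$ to lie on $\Sigma$, then
\[
|\omega(\beta)| \leq n-1 \qquad\text{and}\qquad d(\beta) \leq 2n-2.
\]
\end{theorem}

\begin{proof}
\emph{Choosing a level.} Let $h$ be a sweepout for $\Sigma$. Isotope $A$ in $S^3 - L$, carrying the pages along, so that it misses the spines and $h|_A$ is Morse with distinct critical values. Do this so as to minimize the width, which is the sum of $|A \cap \Sigma_s|$ over one value $s$ between each two consecutive critical values. Choose consecutive critical values $s_- < s_+$, the first a minimum and the second a maximum. The spheres $\Sigma_s$ with $s_- < s < s_+$ have $2k \geq 2$ labels.

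If a system has an inessential arc, then it has an outermost one. This cuts off an unpunctured disc meeting $A$ in a subarc between consecutive labels. Call the outermost arc \defn{high} or \defn{low} according as that subarc is above or below $\Sigma_s$. Call $s$ high, or low, if one of its systems has such an arc. Values just below $s_+$ are high, as one sees in a page that points downward at the maximum. Similarly, values just above $s_-$ are low.

No value is both high and low, by Gabai's argument \cite[Section 4]{Gabai}. Indeed, we could take the two discs in different pages and use them to push both subarcs of $A$ onto $\Sigma_s$ without crossing $L$. If the subarcs shared both endpoints, then $A$ would lie on $\Sigma_s$. If they shared one endpoint, a small perturbation would remove all of their critical points. If they were disjoint, it would replace their critical points by one maximum lying below one minimum. The last two outcomes reduce the width.

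Fix an interval in $(s_-,s_+)$ running from a low value up to a high value. After a small perturbation, $\Sigma_s$ is generic for all but finitely many $s$ in this interval, and at each exceptional value either a center and a saddle are born or cancel, or exactly two events lie in the same page. The exceptional values cut the interval into \defn{chambers}. In a chamber, the list of systems is constant up to isotopy. Crossing a value of the first kind changes the list of arcs only by repetitions. Crossing a value of the second kind changes just one system, the one between the two events.

Consider the first high chamber and the last low chamber below it. In any chamber between them, all arcs are essential; we call these the \defn{middle} chambers. If there is a middle chamber, choose $s$ in one. If not, choose $s$ in the low chamber.

\medskip
\emph{Counting active events.} The following count is valid in every chamber. Remove small discs about the labels from $\Sigma_s$, and cut the result along the arcs, but not the circles, of one system between each two consecutive events. For a resulting piece $P$, let $b(P)$ be the number of copies of these arcs in $\partial P$, which we call its sides. As in \cite{BCJTT}, put
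\[
J(P) = b(P)/2 - \chi(P).
\]
Each boundary component of $P$ lies between two consecutive cutting pages, and we have:
\begin{enumerate}
\item[(a)] If $P$ contains a saddle joining two different arcs, then $P$ is a disc with four sides and $J(P) = 1$.
\item[(b)] Otherwise $P$ is planar with $r \geq 1$ boundary components, each having two sides, and $J(P) = 2r-2$.
\item[(c)] If $r = 1$ in (b), then the numbers of punctures to the left of the two sides of $P$ differ by at most $|P \cap L|$. If $P \cap L$ is empty, the two sides are isotopic in $D^\circ$.
\item[(d)] $\sum_P J(P) = 2k-2$.
\end{enumerate}
For (c), lift the disc $P$ to the infinite cyclic cover $D \times \R$ of the exterior of $A$ and project it to $D$. This gives a homotopy between the two sides that crosses punctures $|P \cap L|$ times.

Let $N_2$ be the number of saddles joining two different arcs and let $N_1$ be the number of other active events. Each of the latter corresponds to a boundary component with two sides. A piece with $r \geq 2$ has $r \leq 2J(P)$ such components, and a piece with $r=1$ accounts for an active event only if it meets $L$. Since $|\Sigma_s \cap L| = 2n$,
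\begin{equation}\label{fundamental}
2N_2 + N_1 \leq 4k - 4 + 2n.
\end{equation}

\medskip
\emph{Building tracks.} For each label $v$, follow the position of the arc starting at $v$ as the page goes once around $A$. At an active event, the part of the page above $\Sigma_s$ either grows or shrinks, and the old and new arcs at $v$ have disjoint interiors after an isotopy. That part of the page is on the left at one end of each arc and on the right at the other end. Therefore the event moves half of the labels involved weakly to the right and the other half weakly to the left. If $s$ is in a middle chamber, we obtain $2k$ tracks which together have
\begin{equation}\label{totals}
\text{at most $2N_2+N_1$ right steps and at most $2N_2+N_1$ left steps.}
\end{equation}

Suppose that there is no middle chamber. All systems for $s$ but one, $\Gamma$, also occur in the adjacent high chamber. They can have neither high nor low arcs, so their arcs are essential. Let $\Gamma^-$ and $\Gamma^+$ be the systems before and after $\Gamma$. At the exceptional value, the two events adjacent to $\Gamma$ are distinct points of one page. Hence $\Gamma^-$ and $\Gamma^+$ are obtained from $\Gamma$ by moves along disjoint bands $p^-$ and $p^+$, and the system replacing $\Gamma$ in the high chamber is obtained by doing both moves.

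Let $\lambda$ be an inessential arc of $\Gamma$, cutting off an unpunctured disc $\delta$. Let $v$ be an endpoint of $\lambda$ and let $\alpha^\pm$ be the arc of $\Gamma^\pm$ at $v$. We claim that the positions of $\alpha^-$ and $\alpha^+$ are equal or form a step. Since these arcs are essential, each band has a foot on $\lambda$ and lies outside $\delta$. Collapse $\delta$ to the point $v$; this does not alter positions. Now $\alpha^\pm$ leaves $v$ along $p^\pm$ and continues in one of three ways. If the other foot of $p^\pm$ is on $\lambda$, it stops there. If that foot is on a circle, it goes around the circle and returns along $p^\pm$. If that foot is on another arc, it follows that arc to $\partial D$. When both bands end on the same other arc, they reach it from the same side, and $\alpha^-$ and $\alpha^+$ follow it in the same direction and can be pushed apart. So $\alpha^-$ and $\alpha^+$ have disjoint interiors, and the claim follows from \eqref{step}, unless both bands end on the same circle.

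In that remaining case the moves involve no arc other than $\lambda$. Thus $\lambda$ is the low arc, and the arc $\eta$ obtained from it by doing both moves is the high arc. They have the same endpoints, so $k = 1$. The arc $\eta$ runs out along one band, along the circle, and back along the other band, and it cuts off an unpunctured disc containing $\partial D - \delta$. Sliding $p^-$ across this disc carries it to $p^+$, while its foot travels once around the boundary of the collapsed page. Therefore $\alpha^+$ is the image of $\alpha^-$ under $\Delta^{\pm 2}$. The two arcs are properly isotopic and their positions differ by $T^{\pm 1}$, which proves the claim.

We may therefore omit $\lambda$ from the sequence of arcs at $v$. Since the two bands are on the same side of $\lambda$, one of the two events was counted at $v$ as a move to the right and the other as a move to the left. So once again we have $2k$ tracks satisfying \eqref{totals}.

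\medskip
\emph{The case $k \geq 2$.} By \eqref{fundamental} and \eqref{totals}, the average number of right steps in a track is at most
\[
\frac{4k-4+2n}{2k} = 2 + \frac{n-2}{k} \leq 1 + \frac{n}{2} \leq n-1.
\]
The same holds for left steps. Thus some track has at most $n-1$ right steps, some track has at most $n-1$ left steps, and some track has at most $2n-2$ steps. The theorem follows from \eqref{track}.

\medskip
\emph{The case $k = 1$.} Each system now has a single arc. Let $u$ be the number of punctures on the side of it containing the upper subarc of $A$, so that $u = 0$ for a high arc and $u = n$ for a low arc. By (d), every piece is a disc with two sides. By (c), in every chamber,
\begin{equation}\label{variation}
\text{the total variation of $u$ around the cyclic list is at most $2n$.}
\end{equation}
Fix one label. An event is active exactly when it changes $u$, and the sign of the change determines the direction of the step. Successive steps in the same direction give nested arcs, so they can be merged into a single step. We thus need only one step for each maximal monotone run of $u$.

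Suppose first that there is no middle chamber. Let $u^\pm$ be the value of $u$ on $\Gamma^\pm$, and let $W$ be the variation of $u$ from $\Gamma^+$ around to $\Gamma^-$. Applying \eqref{variation} in the low and high chambers gives
\[
W + (n - u^-) + (n-u^+) \leq 2n \qquad\text{and}\qquad W + u^- + u^+ \leq 2n.
\]
Hence $W \leq n$. We get a track made of at most $n$ steps of alternating directions and at most one further step from $\Gamma^-$ to $\Gamma^+$. It has at most $\lceil n/2 \rceil + 1 \leq n-1$ steps in each direction, and we are done by \eqref{track}.

Now suppose that there are middle chambers. In each of them, the number of runs of $u$ around the cyclic list is even and at most $2n$. If it is less than $2n$ in one of them, then that chamber gives a track with at most $n-1$ steps in each direction, and again we are done. Otherwise, in each middle chamber, $u$ alternates $n$ times between two consecutive values $u_0$ and $u_0+1$. Since only one system changes between adjacent chambers, $u_0$ is the same for all middle chambers.

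Passing from the lowest middle chamber to the low chamber deletes one system, leaving variation at least $2n-2$, and inserts a system with $u = n$. The insertion adds at least $2(n - u_0 - 1)$ to the variation, so \eqref{variation} gives $n - u_0 - 1 \leq 1$. Passing from the highest middle chamber to the high chamber gives $u_0 \leq 1$ in the same way. Then $n \leq 3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{apps2}]
Let $\Sigma$ be an $n$-bridge sphere. By Theorem \ref{Main Theorem}, we may assume that $A \subset \Sigma$. Each of the two discs that $A$ bounds in $\Sigma$ has algebraic intersection number $n$ with $L$, and together they meet $L$ in $2n$ points. So each meets $L$ exactly $n$ times. In the exterior of $A \cup L$, they are disjoint connected surfaces with the homology class and Euler characteristic of the fiber. Each is therefore isotopic to the fiber \cite{Thurston}, and they cut the exterior into two products \cite{Waldhausen}. After an isotopy of the fibration we have $\Sigma = D_0 \cup D_{1/2}$. This proves the assertion about bridge spheres.

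Now let $A'$ be another axis of index $n$, with pages $D'_t$. Applying the above to a union of two of its pages, we may assume that
\[
\Sigma = D'_0 \cup D'_{1/2} = D_0 \cup D_{1/2}.
\]
Isotope $A'$ in $\Sigma - L$, along with its pages, to meet $A$ minimally. Both curves separate the $n$ positive points of $\Sigma \cap L$ from the $n$ negative points. If they are disjoint, then they are parallel, and their orientations agree because both link $L$ positively. It therefore suffices to show that if $A$ meets $A'$, then
\begin{equation}\label{small}
d(\beta) \leq 6 \qquad\text{and}\qquad |\omega(\beta)| \leq 2,
\end{equation}
since this contradicts the hypothesis.

An arc of $A \cap D'_0$ has punctures on both sides. Choose a simple closed curve $c \subset D'_0$ enclosing exactly two punctures, one from each side, and meeting the arcs of $A \cap D'_0$ minimally. Then $c$ meets $A$. It forms no bigon with $A$ in $\Sigma - L$, because $A'$ misses $c$ and forms no bigon with $A$. There is an essential arc in $D'_0$ that misses $c$ and cuts off a third puncture. Flowing this arc forward and backward to $D'_{1/2}$ gives compressing discs for $\Sigma - L$ on both sides, each missing $c$.

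Let $Q$ be the one of these discs lying in the union of the pages $D_t$ with $0 \leq t \leq 1/2$. Remove all bigons between $\partial Q$ and $A$; this keeps $\partial Q$ disjoint from $c$. The pages are incompressible in the complement of $A\cup L$, so $\partial Q$ meets $A$, say in $2j$ labels. At each label $v$ there start an essential arc of $\partial Q \cap D_0$ and an essential arc of $\partial Q \cap D_{1/2}$. View them in $D^\circ$, and let $x_0(v)$ and $x_{1/2}(v)$ be their positions with respect to a common lift of $v$.

Make $Q$ generic and cut it along arcs as in the proof of Theorem \ref{Main Theorem}. This divides a $2j$-gon into bigons and $j-1$ quadrilaterals. The bigons miss $L$, so they do not change the arcs. The quadrilaterals have $4(j-1) < 4j$ corners, so some label is a corner of at most one of them. The two arcs of $\partial Q$ at this label are at distance at most 1 in the arc graph. As $c$ misses $\partial Q$, any arc of $c \cap D_0$ is within distance 3 of any arc of $c \cap D_{1/2}$. The disc on the other side of $\Sigma$ gives the same bound between $D_{1/2}$ and $D_1$. Thus $d(\beta) \leq 6$.

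Next we claim that $x_{1/2}(v) \leq x_0(v)$ for some label $v$. The projection of $\partial Q$ to $D^\circ$ is null-homotopic, so it lifts to a closed path. This path visits boundary lines $C_i$, $i \in \Z/2j$, and its arcs come alternately from $D_0$ and $D_{1/2}$. The two positions at the $i$th label are $C_{i-1}$ and $C_{i+1}$, as seen from $C_i$. If the claim fails, then each triple $(C_{i-1},C_i,C_{i+1})$ consists of distinct lines, and the cyclic orientations of these triples alternate. Let $I_i$ be the open interval of the cyclic order that has ends $C_{i-1}$ and $C_i$ and contains $C_{i+1}$. The alternation says that $I_{i+1} \subsetneq I_i$ for every $i \in \Z/2j$, which is impossible.

Take $v$ as in the claim and let $y \in c \cap A$. Write $x_t(y)$ for the position of the arc of $c \cap D_t$ starting at $y$, for $t = 0, 1/2, 1$. Choose lifts to $C$ with $\tilde v < \tilde y < T\tilde v$. Since $c$ misses $\partial Q$,
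\[
x_{1/2}(y) \leq T x_{1/2}(v) \leq T x_0(v) \leq T x_0(y).
\]
The disc on the other side of $\Sigma$ gives $x_1(y) \leq T x_{1/2}(y)$. Hence $\beta x_0(y) = x_1(y) \leq T^2 x_0(y)$, and $\omega(\beta) \leq 2$ by \eqref{omega}. Exchanging left and right gives $\omega(\beta) \geq -2$. This establishes \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apps1}]
Suppose that $n \geq 4$. An isotopy between the closures of $\beta$ and $\beta'$ provides two axes of index $n$ for one oriented link. By Corollary \ref{apps2} they are isotopic in its complement, so the braids are conjugate. This gives Conclusion (2), and Conclusion (1) for $n \geq 4$.

If $n = 2$, then $\beta = \sigma_1^m$ with $|m| > 2$, and the closure determines $m$. If $n = 3$, we use the classification of Birman and Menasco \cite{BM3}: a 3-braid whose conjugacy class is not determined by its oriented closure is conjugate to $\sigma_1^p\sigma_2^q\sigma_1^r\sigma_2^{\pm 1}$ for some integers $p,q,r$, possibly zero. There are disjoint essential arcs fixed by $\sigma_1$ and $\sigma_2$ respectively, with positions $x \leq y \leq Tx$. For all integers $a,b$ we then have
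\[
\sigma_1^a\sigma_2^b x \leq \sigma_1^a y \leq Tx.
\]
Applying this twice and using \eqref{omega} shows that the exceptional braids have $\omega \leq 2$. Symmetrically, they have $\omega \geq -2$. This completes Conclusion (1).

For Conclusion (3), let $A \cup A'$ be a positive Hopf link, let $t \in \R/\Z$ be the angle about $A$, and let $\theta \in \R/\Z$ be the angle about $A'$. The complement is foliated by tori with coordinates $(\theta,t)$. Put $N = n-1 \geq 3$. On two of these tori, take the curves
\[
V(z) = (z, Nz) \qquad\text{and}\qquad H(z) = (Nz, z), \qquad z \in \R/\Z,
\]
with $H$ nearer to $A$. Both $A$ and $A'$ are axes of index $n$ for $V \cup H$. In a page of $A$, the puncture belonging to $H$ travels $N$ times around all the others. The braid is therefore the product of $\Delta^{2N}$ with a braid that fixes an essential arc, and its twist coefficient is $N$.

Project $V \cup H$ to a single torus and set
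\[
z_1 = \frac{N-2}{N^2-1}, \qquad z_2 = \frac{2N-1}{N^2-1}.
\]
Both numbers lie in $(0,1)$, and $z_1(1,N) + z_2(N,1) = (2,1)$. So the diagram has distinct crossings at $V(0) = H(0)$ and $V(z_1) = H(-z_2)$. At each of them, add one positive half twist between the two strands, drawn so that $\theta$ and $t$ still increase along both. Call the resulting link $L$. Both $A$ and $A'$ are axes of index $n$ for $L$; let $\beta$ and $\beta'$ be their braids.

The link $L$ has two components. One follows $V$ for time $z_1$ and then $H$ for time $z_2$, so its class in the torus is $(2,1)$. The other has class $(n-2,n-1)$. The permutation of $\beta$ thus has cycles of lengths $1$ and $n-1$, while that of $\beta'$ has cycles of lengths $2$ and $n-2$. Since $n \geq 4$, the braids are not conjugate. Adding positive half twists cannot decrease the twist coefficient, so $\omega(\beta) \geq n-1$, and Conclusion (1) forces equality.
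\end{proof}

\end{document}
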